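\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}~}
\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\mix}{\ell_{\mathrm{mix}}}
\newcommand{\tmax}{t_{\max}}

\title{How to Analyze TETRIS, without Conditioning on a Good Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The TETRIS algorithm of Bera and Seshadhri (KDD '20) estimates the number of
triangles in a graph that can only be crawled from a seed vertex. Its original
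analysis defines a class of good walks and passes through several
concentration bounds. Is all of that needed?

We give a short proof of their main theorem that works with expected absolute
errors. A comparison lemma replaces the walk by independent uniform edges at
the cost of a factor of $3$. The rest follows from one elementary variance
bound and the Cauchy--Schwarz inequality. The proof uses the standard mixing
time, does not assume that distant steps of the walk are independent, and
gives a slightly better bound than the one originally stated.
\end{abstract}

\section{Introduction}

Many large networks can be explored only by following links. A crawler cannot
draw a uniform vertex or edge, and it is not told the size of the network.
This rules out most sampling methods for counting triangles. Bera and
Seshadhri~\cite{BS20} showed that the count can still be estimated, often from
a small part of the graph. Their algorithm, TETRIS, takes one long random walk
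and searches for triangles on a weighted subsample of its edges.

The algorithm takes a few lines to state, but its analysis is much longer. Its
authors remark on how many parts the proof has, and a recent
survey~\cite{GKKP26} still describes it as intricate. We address the following
question.

\medskip
\emph{Does TETRIS have an analysis as direct as the algorithm itself?}

\subsection{Problem description}

The input is a simple undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges
and $T$ triangles.

\begin{definition}
An \emph{$(\eps,\delta)$-estimate} of $T$ is a random variable $X$ with
$\Pr[\,|X-T|>\eps T\,]\le\delta$.
\end{definition}

\noindent\textbf{The random walk access model:}
We use the model of~\cite{BS20}, which is based on~\cite{DKS14,CDKLS16}. An
algorithm receives one arbitrary seed vertex. For vertices it has already met,
it may ask for a degree, for a uniform random neighbor, or whether two of them
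are adjacent.

\medskip
\noindent\textbf{Complexity measure:}
Each request counts as one query. For time and space, vertex names have
$O(\log n)$ bits, and storing a number, drawing a random number and performing
an arithmetic operation each have unit cost.

\subsection{Our contributions}

The algorithm and the theorem are due to Bera and Seshadhri. Our contribution
is the proof.

\mypar{A shorter analysis}
The definition of a good walk and the four lemmas around it
\cite[Lemmas 4.2 and 4.4--4.6]{BS20} are replaced by a comparison lemma and one
calculation. We never need the degree sum of the walk, or the success rate of
the triangle search, to be concentrated. An exponential tail bound appears only
in the usual median step.

\mypar{The stated bound, without idealization}
The new proof also settles three points in the original. First, \cite{BS20}
treats edges one mixing time apart as exactly independent and uniform, and we
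do not. Second, its Lemma~4.4 takes a number of subsamples proportional to
$\eps^{-3}\log^2 n$, whereas the theorem allows $\eps^{-2}\log n$. We need only
$\eps^{-2}$. Third, its edge estimator averages correlated reciprocals of
collision counts. The original proof treats one reciprocal and appeals to
repetition, while we bound the error of the average itself.

\subsection{Main Theorem}

Let $\alpha$ be the degeneracy of $G$ and $\mix$ its mixing time. Let $\tmax$
be the largest number of triangles assigned to one edge
(Section~\ref{sec:prelim}). This is at most the largest number of triangles
containing one edge, so the theorem also holds with that meaning of $\tmax$.

\begin{theorem}[{\cite[Theorem 1.2]{BS20}}]\label{thm:main}
For every graph $G$, every seed and all $\eps,\delta\in(0,1]$, TETRIS with
suitable parameters yields an $(\eps,\delta)$-estimate of $T$ using
\[
O\left(\log\Big(\frac1\delta\Big)\,\frac{\log n}{\eps^2}
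\left(\frac{m\,\mix\,\tmax}{T}+\frac{m\alpha}{T}+\sqrt m\,\mix\right)\right)
\]
queries, time and space.
\end{theorem}

As in~\cite{BS20}, the parameters are chosen in terms of the quantities in the
bound. The factor $\log(1/\delta)$, read as at least $1$, comes from taking the
median of independent runs. We prove the slightly stronger bound
\begin{equation}\label{eq:bound}
O\left(\log\Big(\frac1\delta\Big)
\left(\mix\log n\left(\frac{m\,\tmax}{\eps^2T}+\frac{\sqrt m}{\eps}\right)
+\frac{m\alpha}{\eps^2T}\right)\right).
\end{equation}
The range $\eps<n^{-3}$ amounts to exact counting, and there we round the
answer to an integer.

\subsection{Main Ideas and Challenges}

A triangle search in TETRIS succeeds with probability $t_R/d_R$, where $t_R$
and $d_R$ sum the triangle counts and the degrees of the edges on the walk $R$.
To apply a Chernoff bound one needs a lower bound on this random ratio, and
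that is the purpose of good walks. However, the algorithm multiplies the
success rate by $d_R$. With $\ell$ searches, the expected error of the product
is at most $\sqrt{d_Rt_R/\ell}$. This expression has no random denominator, and
Cauchy--Schwarz bounds its mean using only $\EX[d_R]$ and $\EX[t_R]$.

The next obstacle is the dependence along the walk. Split the walk into
interleaved subsequences whose entries are far apart. Each subsequence takes
any given value with at most three times the probability that independent
uniform edges do. An absolute error is nonnegative, so its expectation grows by
at most the same factor. This accounts for bias and correlation together. The
triangle inequality then combines the subsequences, however they depend on one
another.

Finally, the estimate of $m$ divides by collision counts. A sample has at least
as many collisions as either of its halves, and for independent edges the
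halves are independent. This controls the reciprocal using only a variance
bound.

\section{Related Work}

The closest work is~\cite{BS20}. We keep its algorithm, its assignment of
triangles to edges, and its observation that a search succeeds with probability
$t_R/d_R$. Two-phase sampling, and its analysis through good samples, come from
earlier sublinear algorithms~\cite{ELRS15,Ses15,ERS20}. Bera, Choudhari,
Haddadan and Ahmadian~\cite{BCHA23} extend the random walk approach to cliques
and near-cliques. Their bound involves the relaxation time and a factor
$\eps^{-3}$, so it does not imply Theorem~\ref{thm:main}. We know of no earlier
simplification of the analysis of TETRIS.

Simple analyses are known in models that supply independent samples. Assadi,
Kapralov and Khanna~\cite{AKK19} count subgraphs from uniform edges and handle
nested sampling by the law of total variance. Our averaging of conditional
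errors is an analogue of that step for absolute errors. Eden and
Seshadhri~\cite{ES26} give a short analysis, free of logarithmic factors, for
estimating the average degree.

The two ingredients of our treatment of the walk are classical. Splitting a
dependent sum into interleaved sums and recombining them by convexity goes back
to Hoeffding~\cite[Section 5]{Hoe63}. Transferring nonnegative expectations
through a pointwise bound on probabilities is standard for Markov chains.
Ben-Hamou, Oliveira and Peres~\cite{BOP} use it when estimating $m$ from
intersections of walks.

Estimating the size of a set from collisions is also well
studied~\cite{KLS11,RT16}. For a single independent sample, it is known that
$O(\sqrt m/\eps)$ draws suffice (see, for example,
\cite[Lemma 5]{CDGM26}), and strong concentration bounds are
available~\cite{Sko20}. We do not use those results.

\section{Preliminaries}\label{sec:prelim}

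We assume that $G$ is connected and $T\ge1$, since otherwise the bound in
Theorem~\ref{thm:main} is infinite. Thus $G$ is not bipartite and
$m\ge n\ge3$. Logarithms have base $2$.

Write $d(v)$ for the degree of $v$, and put $d_e=\min\{d(u),d(v)\}$ for an edge
$e=\{u,v\}$. Order the vertices by degree, breaking ties by name, and assign
each triangle to the edge between its first two vertices. Let $t_e$ count the
triangles assigned to $e$, and let $\tmax=\max_e t_e$. For a set or sequence
$R$ of edges, $d_R$ and $t_R$ are the sums of $d_e$ and $t_e$ over $R$, with
multiplicity. In particular, $t_E=T$.

The degeneracy $\alpha$ is the largest minimum degree of a subgraph of $G$.

\begin{lemma}[Chiba and Nishizeki~\cite{CN85}]\label{lem:cn}
$d_E\le2m\alpha$.
\end{lemma}
\begin{proof}
Repeatedly delete a vertex $v$ of least remaining degree. At most $\alpha$
edges are deleted with it, and each has $d_e\le d(v)$. Hence
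$d_E\le\alpha\sum_v d(v)$.
\end{proof}

Let $\Delta(j)$ be the largest total variation distance, over all starting
vertices, between the position of the walk after $j$ steps and the stationary
distribution $\pi(v)=d(v)/2m$. The mixing time is
$\mix=\min\{j:\Delta(j)\le1/4\}$. We use the textbook inequality
$\Delta(j\,\mix)\le2^{-j}$ for integers $j\ge1$ \cite[Section 4.5]{LP17}. One
step from $\pi$ crosses a uniform edge. So, for every starting vertex and every
edge $e$,
\begin{equation}\label{eq:mix}
\Pr[\text{step } j\,\mix+1\text{ crosses }e]\le\frac1m+2^{-j}.
\end{equation}

All three error estimates below come from the following standard fact.

\begin{fact}\label{fact:var}
If $S$ is a sum of pairwise independent random variables with values in
$[0,b]$, then
\[
\big(\EX|S-\EX S|\big)^2\le\Var[S]\le b\,\EX S .
\]
\end{fact}
\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, the variances add, and
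each summand $W$ has $\Var[W]\le\EX[W^2]\le b\,\EX W$.
\end{proof}

\section{The Main Result and TETRIS}

Algorithms~\ref{alg:tetris} and~\ref{alg:edge} restate TETRIS. Its parameters
are a walk length $r$, a number $\ell$ of triangle searches, and a spacing $L$,
which is called $\widehat{\mix}$ in~\cite{BS20}. We take $r=kL$ for an integer
$k$. Two conventions are made explicit. An initial segment of the walk is
discarded, as in the original analysis. Also, the original pseudocode is
undefined when it divides by a collision count of zero, and we divide by $1$ in
that case.

\begin{algorithm}[ht]
\caption{TETRIS$(r,\ell,L)$, from \cite{BS20}}\label{alg:tetris}
\begin{algorithmic}[1]
\State Walk $L+r$ steps from the seed. Let $R=(e_1,\dots,e_r)$ list the last
$r$ edges crossed.
\For{each of $\ell$ independent searches}
  \State Choose an entry $e$ of $R$ with probability $d_e/d_R$.
  \State Draw a uniform neighbor $w$ of an endpoint of $e$ of degree $d_e$.
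  \State The search succeeds if $e$ and $w$ span a triangle assigned to $e$.
\EndFor
\State $Y\gets$ the fraction of searches that succeed.
\State $\overline m\gets\textsc{EdgeCountEstimator}(R,L)$.
\State \Return $X=\overline m\,d_RY/r$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{EdgeCountEstimator}$(R,L)$, from \cite{BS20}}\label{alg:edge}
\begin{algorithmic}[1]
\For{$i=1,\dots,L$}
  \State $R_i\gets(e_i,e_{i+L},\dots,e_{i+(k-1)L})$.
  \State $c_i\gets$ the number of collisions in $R_i$ (unordered pairs of
  positions with the same edge).
\EndFor
\State \Return $\overline m=\frac1L\sum_{i=1}^L\binom k2\big/\max\{c_i,1\}$.
\end{algorithmic}
\end{algorithm}

Throughout the analysis we set
\[
L=1+\mix\lceil\log(mk)\rceil .
\]
By~\eqref{eq:mix}, for every starting vertex and every edge $e$,
\begin{equation}\label{eq:gap}
\Pr[\text{step }L\text{ crosses }e]\le\frac{1+1/k}{m}.
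\end{equation}
The edge estimator has the following guarantee, which is proved in
Appendix~\ref{app:edge}.

\begin{theorem}\label{thm:edge}
If $k$ is even and $k\ge4\sqrt m$, then
$\EX\,|\overline m/m-1|\le288\sqrt m/k$.
\end{theorem}

\subsection{Theoretical Analysis of TETRIS}

Let $U$ be a sequence of $k$ independent uniform edges. The first lemma is all
that we need to know about the walk.

\begin{lemma}[Comparison]\label{lem:compare}
For every $i$ and every $F:E^k\to[0,\infty)$, we have
$\EX F(R_i)\le3\,\EX F(U)$.
\end{lemma}
\begin{proof}
The edge $e_j$ is crossed at step $L+j$. Condition on the first $j$ steps,
which determine the earlier entries $e_{j-L},e_{j-2L},\dots$ of its
subsequence. By the Markov property and~\eqref{eq:gap}, $e_j$ then equals any
given edge with probability at most $(1+1/k)/m$. Multiplying over the $k$
entries gives, for every $a\in E^k$,
\[
\Pr[R_i=a]\le(1+1/k)^k\,m^{-k}\le3\Pr[U=a].
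\]
Multiply by $F(a)$ and sum over $a$.
\end{proof}

The output is $X=\overline mZ$, where $Z=d_RY/r$. We next show that $Z$
estimates $T/m$.

\begin{lemma}\label{lem:density}
$\displaystyle
\EX\left|\frac{Z}{T/m}-1\right|
\le3\sqrt{\frac{d_E}{\ell\,T}}+3\sqrt{\frac{m\,\tmax}{k\,T}}$.
\end{lemma}
\begin{proof}
Given $R$, the searches succeed independently, each with probability
$\sum_{e\in R}\frac{d_e}{d_R}\cdot\frac{t_e}{d_e}=\frac{t_R}{d_R}$.
Fact~\ref{fact:var}, applied to $S=\ell Y$ with $b=1$, gives
\[
\EX\big[\,|d_RY-t_R|\;\big|\;R\,\big]
\le\frac{d_R}{\ell}\sqrt{\frac{\ell\,t_R}{d_R}}
=\sqrt{\frac{d_R\,t_R}{\ell}} .
\]
Summing Lemma~\ref{lem:compare} over $i$ gives $\EX[d_R]\le3rd_E/m$ and
$\EX[t_R]\le3rT/m$. So, by Cauchy--Schwarz,
\begin{equation}\label{eq:search}
\EX|d_RY-t_R|\le\sqrt{\frac{\EX[d_R]\,\EX[t_R]}{\ell}}
\le\frac{3r}{m}\sqrt{\frac{d_E\,T}{\ell}} .
\end{equation}
Next, $t_U$ has mean $kT/m$. The triangle inequality, Lemma~\ref{lem:compare}
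and Fact~\ref{fact:var} with $b=\tmax$ give
\begin{equation}\label{eq:walk}
\EX\Big|t_R-\frac{rT}{m}\Big|
\le\sum_{i=1}^L\EX\Big|t_{R_i}-\frac{kT}{m}\Big|
\le3L\,\EX\Big|t_U-\frac{kT}{m}\Big|
\le3L\sqrt{\frac{\tmax\,kT}{m}} .
\end{equation}
Add~\eqref{eq:search} and~\eqref{eq:walk}, and divide by $rT/m=kLT/m$.
\end{proof}

It remains to choose $k$ and $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\ge n^{-3}$. Indeed, $T<n^3/6$, so an estimate with relative
error at most $n^{-3}$ rounds to $T$ exactly. With $c=10^4$, set
\[
k=2\left\lceil c\left(\frac{m\,\tmax}{\eps^2T}+\frac{\sqrt m}{\eps}\right)
\right\rceil,
\qquad
\ell=\left\lceil\frac{c\,m\alpha}{\eps^2T}\right\rceil .
\]
Let $A=|\overline m/m-1|$ and $B=|mZ/T-1|$. Theorem~\ref{thm:edge} and
Lemmas~\ref{lem:density} and~\ref{lem:cn} give
\[
\EX[A+B]\le\left(\frac{144}{c}+3\sqrt{\frac2c}+\frac{3}{\sqrt{2c}}\right)\eps
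<\frac\eps8 .
\]
By Markov's inequality, $A+B\le\eps/2$ with probability at least $3/4$. In that
case
\[
|X/T-1|\le A+B+AB\le\eps .
\]
For odd $q$, the median of $q$ independent runs therefore fails with
probability at most $\exp(-q/8)$, by Hoeffding's inequality~\cite{Hoe63}. So
$q=O(\log(1/\delta))$ runs suffice.

One run makes $O(kL+\ell)$ queries. Since $\tmax\le T$ and $\eps\ge n^{-3}$, we
have $mk\le n^{O(1)}$, and hence $L=O(\mix\log n)$. This proves the query
bound~\eqref{eq:bound}.

The time and space of a run are also $O(kL+\ell)$. The alias
method~\cite{Vos91} draws from a distribution on $r$ items in constant time
after $O(r)$ preprocessing. Each $c_i$ is found in $O(k)$ time by radix sorting
$R_i$ in base $k$, which takes $O(1)$ passes because $k\ge\sqrt n$. The final
median is found by linear-time selection.
\end{proof}

\begin{remark}
Mixing enters the proof only through~\eqref{eq:gap}. If one
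follows~\cite{BS20} in treating edges $\mix$ steps apart as independent and
uniform, then~\eqref{eq:gap} holds with $L=\mix$ for every $k$. Under that
reading, the same proof gives~\eqref{eq:bound} without the factor $\log n$, and
no rounding is needed for any $\eps$.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{thm:edge}}\label{app:edge}

\begin{proof}
Let $C$, $C'$ and $C''$ be the numbers of collisions in $U$, in its first half
and in its second half, each replaced by $1$ if it is zero. Put
$\mu=\binom k2/m$ and $\nu=\binom{k/2}{2}/m$. Since $k\ge4\sqrt m$,
\[
1\le\frac{k^2}{16m}\le\nu\le\mu\le\frac{k^2}{m}.
\]
A pair of positions collides with probability $1/m$. Two distinct pairs both
collide with probability $1/m^2$, even when they share a position. So the
collision indicators are pairwise independent. Replacing $0$ by $1$ moves a
count closer to its mean, which is at least $1$. Fact~\ref{fact:var} therefore
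gives
\[
\EX(C-\mu)^2\le\mu\qquad\text{and}\qquad\EX(C'-\nu)^2\le\nu .
\]
The second bound implies $\Pr[C'<\nu/2]\le4/\nu$. As $C'\ge1$, it follows that
$\EX[1/C']\le2/\nu+4/\nu=6/\nu$.

Now $C^2\ge C'C''$, and $C'$ and $C''$ are independent and identically
distributed. Hence $\EX[C^{-2}]\le(6/\nu)^2$. By Cauchy--Schwarz,
\[
\EX\Big|\frac\mu C-1\Big|=\EX\,\frac{|C-\mu|}{C}
\le\sqrt\mu\cdot\frac6\nu\le\frac{96\sqrt m}{k}.
\]
Finally, $\overline m/m$ is the average of $\mu/\max\{c_i,1\}$ over $i$. The
triangle inequality and Lemma~\ref{lem:compare} give
$\EX|\overline m/m-1|\le3\,\EX|\mu/C-1|\le288\sqrt m/k$.
\end{proof}

\end{document}
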